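\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Ass}{\textnormal{Ass}}
\newcommand{\Supp}{\textnormal{Supp}}
\newcommand{\Sub}{\textnormal{Sub}}
\newcommand{\coht}{\textnormal{coht}}

\begin{document}

\subjclass[2020]{Primary 13C05; Secondary 13E05}
\title{Derived sets in the space of finitely generated rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's theorem that the Cantor-Bendixson rank of a finitely generated commutative ring is its reduced length. The proof describes the derived set of any downward closed family of ideals, using cancellation in a domain. It also covers modules, and includes the explicit formula for the rank in arbitrary ordinal Krull dimension.
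\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative and unital. A ring marked by $n$ generators is a quotient $\mathbf{Z}[X_1,\dots,X_n]/I$, so the space $\mathcal{R}_n$ of such rings is the set of ideals of $\mathbf{Z}[X_1,\dots,X_n]$. Its topology is generated by the conditions $f\in I$ and $f\notin I$, where $f$ is a polynomial. The Cantor-Bendixson rank of a marked ring is the ordinal stage at which it becomes isolated, when isolated points are repeatedly deleted from $\mathcal{R}_n$.

Cornulier \cite{Cor} computed this rank by means of a variant of the ordinal length of Bass and Gulliksen \cite{Bass,Gull} (see also \cite{Bro}). The \emph{reduced length} of a noetherian module $M$ is defined, by noetherian induction, as
\begin{equation}\label{rec}
\ell'(M)=\sup\{\ell'(M/K)+1\mid K\text{ non-artinian submodule of }M\},
\end{equation}
with $\sup\emptyset=0$. For a ring, this refers to the ring as a module over itself.

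\begin{thm}[Cornulier]\label{main}
Every $A\in\mathcal{R}_n$ has Cantor-Bendixson rank $\ell'(A)$.
\end{thm}

\begin{cor}[Cornulier]\label{dom}
A domain $A\in\mathcal{R}_n$ of Krull dimension $d$ has rank $\omega^{d-1}$, where $\omega^{-1}$ stands for $0$.
\end{cor}

We give a simpler proof of these results and of their version for modules \cite[Theorem~12]{Cor}, which is Theorem \ref{cb} below. As in \cite{Cor}, there are two things to prove: an explicit formula for $\ell'$, and the equality of $\ell'$ with the rank. In \cite{Cor}, both rest on powers of prime ideals, which are controlled by Nakayama's lemma and by Krull's intersection theorem. We use principal ideals of a domain instead, and for these cancellation is enough.

Section \ref{sec:local} fixes notation. The formula is proved in Section \ref{sec:red} by iterating one inequality. This does not go through the unreduced length, and does not separate successor and limit dimensions. In Section \ref{sec:cb} we compute the derived set of any downward closed family of submodules. The answer shows that \eqref{rec} is, step by step, the Cantor-Bendixson process. In particular, Theorem \ref{main} needs no property of $\ell'$ besides its definition, and is independent of Section \ref{sec:red}. Two variants are given in Section \ref{sec:other}.

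\begin{rem}
Two later papers contain related arguments. In \cite[Section~3]{Cor2}, rank and reduced length are shown to agree for groups with operators satisfying max-n, all of whose quotients are residually finite. That proof uses residual finiteness together with Gulliksen's lower and upper bounds for the length of an extension. Schoutens \cite[Sections~3--4]{Sch} proves these bounds for modules, and then the explicit formula for the unreduced length in finite Krull dimension. We use neither residual finiteness nor the general bounds; Lemma \ref{step} is a special case of the reduced form of the lower bound, and is checked directly.

From \cite{Cor} we keep three ideas: the additivity of local lengths in Lemma \ref{step}, the verification of \eqref{rec} at an associated prime of least positive coheight in Proposition \ref{formula}, and the use of the largest artinian submodule in Lemma \ref{derived}. Multiplying by a regular element is a classical device in the theory of Krull dimension (compare \cite[Section~3]{Sch}), and the product taken in Lemma \ref{derived} is a folklore trick in the style of Euclid.
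\end{rem}

\section{Local lengths}\label{sec:local}

If $M$ is a noetherian $A$-module, then $A/\textnormal{Ann}(M)$ embeds in a finite power of $M$, and so is a noetherian ring. Passing to this ring affects none of the invariants considered here. We therefore assume from now on that $A$ is noetherian and that all modules are finitely generated.

Write $\Supp(M)$ for the set of primes $\PP$ with $M_\PP\neq0$, and $\Ass(M)$ for the set of primes $\PP$ such that $M$ contains a copy of $A/\PP$. We use two textbook facts.
\begin{itemize}
\item[(A)] The set $\Ass(M)$ is finite and contains the minimal elements of $\Supp(M)$. Moreover, $\PP\in\Ass(M)$ if and only if $\PP A_\PP\in\Ass(M_\PP)$ \cite[Theorems 6.2 and 6.5]{Mat}.
\item[(B)] The module $M$ is artinian, or equivalently of finite length, if and only if $\Supp(M)$ consists of maximal ideals \cite[Corollary~2.17]{Eis}.
\end{itemize}
In particular, a non-artinian module contains a copy of $A/\PP$ for some non-maximal prime $\PP$.

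Let $\Lambda(M_\PP)$ be the largest $A_\PP$-submodule of finite length of $M_\PP$, and let $\ell_\PP(M)$ be its length. By (A), this number is non-zero exactly when $\PP\in\Ass(M)$. The coheight of a prime is the ordinal
$$\coht(\PP)=\sup\{\coht(\QQ)+1\mid\QQ\text{ prime},\ \QQ\supsetneq\PP\},$$
and $\ell_\alpha(M)$ denotes the sum of the $\ell_\PP(M)$ over all primes of coheight $\alpha$.

\section{Reduced length}\label{sec:red}

Give each prime a \emph{weight}: $w(\PP)=0$ if $\PP$ is maximal, and $w(\PP)=\omega^\alpha$ if $\coht(\PP)=1+\alpha$. Then $\PP\subsetneq\QQ$ implies $w(\PP)>w(\QQ)$. Also,
\begin{equation}\label{cof}
\eta<w(\PP)\ \Longrightarrow\ \eta\le w(\QQ)\cdot m\ \text{ for some prime }\QQ\supsetneq\PP\text{ and some }m<\omega.
\end{equation}
This is clear for $\eta=0$. If $\eta>0$ has leading exponent $\beta$ in Cantor normal form, then $1+\beta<\coht(\PP)$, so some $\QQ\supsetneq\PP$ has coheight at least $1+\beta$, and hence weight at least $\omega^\beta$.

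Put
$$\sigma(M)=\sum_\PP w(\PP)\cdot\ell_\PP(M)=\sum_\alpha\omega^\alpha\cdot\ell_{1+\alpha}(M).$$
Here and below, sums have finitely many non-zero terms and are written with the largest weights first.

\begin{lem}\label{step}
If $K$ is a submodule of $M$ and $\QQ\in\Supp(K)$, then
$$\sigma(M/K)+w(\QQ)\le\sigma(M).$$
Equality holds if $K\simeq A/\QQ$ and no $\PP\in\Ass(M)$ satisfies $0<w(\PP)<w(\QQ)$.
\end{lem}
\begin{proof}
By (A), the weight attains a maximum on $\Supp(K)$. We can assume that it does so at $\QQ$; this is automatic if $K\simeq A/\QQ$.

Let $\PP$ be a prime with $w(\PP)\ge w(\QQ)$. No prime strictly contained in $\PP$ lies in $\Supp(K)$, so $K_\PP$ has finite length by (B). Hence $\Lambda(M_\PP)$ is the preimage of $\Lambda(M_\PP/K_\PP)$, and, with Kronecker's symbol,
$$\ell_\PP(M)=\ell_\PP(M/K)+\textnormal{length}(K_\PP)\ge\ell_\PP(M/K)+\delta_{\PP\QQ}.$$
Adding $w(\QQ)$ on the right absorbs all terms of smaller weight, so
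\begin{align*}
\sigma(M/K)+w(\QQ)&=\sum_{w(\PP)\ge w(\QQ)}w(\PP)\cdot\big(\ell_\PP(M/K)+\delta_{\PP\QQ}\big)\\
&\le\sum_{w(\PP)\ge w(\QQ)}w(\PP)\cdot\ell_\PP(M)\ \le\ \sigma(M).
\end{align*}
Under the additional hypotheses, both inequalities are equalities: the first because each of these $K_\PP$ has length $\delta_{\PP\QQ}$, the second because the omitted terms are zero.
\end{proof}

\begin{prop}\label{formula}
Every noetherian module $M$ satisfies $\ell'(M)=\sigma(M)$.
\end{prop}
\begin{proof}
We check that $\sigma$ satisfies \eqref{rec}. If $K\subset M$ is non-artinian, its support contains a prime of positive weight, so $\sigma(M/K)<\sigma(M)$ by Lemma \ref{step}.

Conversely, given $\gamma<\sigma(M)$, we need a non-artinian $K$ with $\sigma(M/K)\ge\gamma$. As $\sigma(M)>0$, we can choose $\PP\in\Ass(M)$ of least positive weight, and a submodule $R\simeq A/\PP$ of $M$. Lemma \ref{step} gives $\sigma(M)=\sigma(M/R)+w(\PP)$. So by \eqref{cof} there are a prime $\QQ\supsetneq\PP$ and $m<\omega$ such that
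$$\gamma\le\sigma(M/R)+w(\QQ)\cdot m.$$
Take $x\in\QQ-\PP$. Since $A/\PP$ is a domain, $x^iR\simeq A/\PP$ for all $i\ge 0$. Thus $x^iR/x^{i+1}R\simeq A/(\PP+Ax)$ has $\QQ$ in its support, and Lemma \ref{step} gives
$$\sigma(M/x^iR)+w(\QQ)\le\sigma(M/x^{i+1}R).$$
Using this for $0\le i<m$, we get $\gamma\le\sigma(M/x^mR)$. So we can take $K=x^mR$, which is isomorphic to $A/\PP$ and hence non-artinian.
\end{proof}

\section{Cantor-Bendixson rank}\label{sec:cb}

For a subset $D$ of a Hausdorff space $X$, let $D'$ be its set of accumulation points. Set $X^{(0)}=X$ and $X^{(\gamma+1)}=(X^{(\gamma)})'$, and take intersections at limit ordinals. A point has Cantor-Bendixson rank $\gamma$ if it lies in $X^{(\gamma)}-X^{(\gamma+1)}$.

The set $\Sub(M)$ of submodules of $M$ carries the topology induced by the product space $2^M$. Thus the sets $\{K\mid K\cap S=\emptyset\}$, for $S\subset M-\{0\}$ finite, form a basis of neighbourhoods of the zero submodule. Since every submodule $N$ is finitely generated, the submodules containing $N$ form an open set, which we identify with the space $\Sub(M/N)$.

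Call $D\subset\Sub(M)$ \emph{downward closed} if every submodule of a member of $D$ belongs to $D$.

\begin{lem}\label{derived}
Assume that the artinian subquotients of $M$ are finite, and let $D\subset\Sub(M)$ be downward closed. Then $N\in D'$ if and only if $N$ is contained in some $K\in D$ with $K/N$ non-artinian.
\end{lem}
\begin{proof}
Working in the open set $\Sub(M/N)$, we can assume that $N=0$.

Suppose that $0\in D'$. The largest artinian submodule $F$ of $M$ is finite, so some non-zero $K\in D$ is disjoint from $F-\{0\}$. This $K$ is not artinian.

Conversely, let $K\in D$ be non-artinian. It contains a submodule $R$ which we can identify with a domain $A/\PP$ that is not a field. Fix a non-zero non-unit $x\in R$. Given a finite set $S\subset M-\{0\}$, let $s$ be the product, in the ring $R$, of the elements of $S\cap R$ (the empty product being $1$). Then $xsR$ is a non-zero member of $D$. If it met $S$, it would contain $s$, and cancelling $s$ would show that $x$ is a unit. So $xsR$ is disjoint from $S$, and $0\in D'$.
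\end{proof}

\begin{thm}\label{cb}
Let $M$ be a noetherian module whose artinian subquotients are finite. Then every $N\in\Sub(M)$ has Cantor-Bendixson rank $\ell'(M/N)$. In particular the rank of $M$, which by definition is that of $0$ in $\Sub(M)$, equals
$$\ell'(M)=\sum_\alpha\omega^\alpha\cdot\ell_{1+\alpha}(M).$$
\end{thm}
\begin{proof}
Put $D_\gamma=\{N\in\Sub(M)\mid\ell'(M/N)\ge\gamma\}$. By definition,
$$\ell'(M/N)=\sup\{\ell'(M/K)+1\mid K\supset N,\ K/N\text{ non-artinian}\}.$$
Shrinking $N$ enlarges the range of $K$, so $D_\gamma$ is downward closed. The same formula says that $N\in D_{\gamma+1}$ if and only if $N$ is contained in some $K\in D_\gamma$ with $K/N$ non-artinian. By Lemma \ref{derived}, this means that $D_{\gamma+1}=(D_\gamma)'$. Since $D_0=\Sub(M)$ and $D_\lambda=\bigcap_{\gamma<\lambda}D_\gamma$ for limit $\lambda$, we get $D_\gamma=\Sub(M)^{(\gamma)}$ for all $\gamma$. This proves the first assertion. The expression of $\ell'(M)$ as a sum is Proposition \ref{formula}.
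\end{proof}

To return to rings, we recall a classical form of the Nullstellensatz, with its usual proof.

\begin{lem}\label{null}
A field which is finitely generated as a ring is finite.
\end{lem}
\begin{proof}
By Zariski's lemma \cite[Theorem~5.2]{Mat}, such a field $E$ has finite degree over its prime field. If the latter were $\mathbf{Q}$, the generators of $E$, and hence $E$ itself, would be integral over $\mathbf{Z}[1/k]$ for some $k\ge1$. This would make $\mathbf{Z}[1/k]$ a field, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{dom}]
Let $B=\mathbf{Z}[X_1,\dots,X_n]$. Simple $B$-modules are finite by Lemma \ref{null}, hence so are $B$-modules of finite length. Theorem \ref{cb} therefore applies to $\Sub(B)=\mathcal{R}_n$. As the $B$-submodules of $A=B/I$ are its ideals, the rank of $A$ is $\ell'(A)$.

If $A$ is a domain of dimension $d$, its only associated prime is the zero ideal, which has local length $1$ and weight $\omega^{d-1}$. So $\ell'(A)=\omega^{d-1}$ by Proposition \ref{formula}.
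\end{proof}

\section{Comments on two variants}\label{sec:other}

Finiteness of artinian subquotients was used only for the ``only if'' part of Lemma \ref{derived}. For an arbitrary noetherian module we still have $D_{\gamma+1}\subset(D_\gamma)'$, and hence $D_\gamma\subset\Sub(M)^{(\gamma)}$. So the reduced length is always a lower bound for the rank, as noted in \cite[Proposition~14]{Cor}.

The unreduced length $\ell$ is defined by writing ``non-zero'' instead of ``non-artinian'' in \eqref{rec}. It was not needed above, but Section \ref{sec:red} also computes it, if we use the weights $w(\PP)=\omega^{\coht(\PP)}$. Lemma \ref{step} is unchanged, and \eqref{cof} holds for non-maximal $\PP$. If the prime $\PP$ chosen in the proof of Proposition \ref{formula} is maximal, one just takes $K=R$. This recovers \cite[Proposition~8]{Cor}:
$$\ell(M)=\sum_\alpha\omega^\alpha\cdot\ell_\alpha(M)=\omega\cdot\ell'(M)+\ell_0(M).$$

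\begin{thebibliography}{Cor2}

\bibitem[Bass]{Bass} H. Bass. \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}. J. Pure Appl. Algebra 1 (1971), 347--360.

\bibitem[Bro]{Bro} G. Brookfield. \emph{The length of Noetherian modules}. Comm. Algebra 30 (2002), 3177--3204.

\bibitem[Cor]{Cor} Y. Cornulier. \emph{The space of finitely generated rings}. Internat. J. Algebra Comput. 19 (2009), 373--382. arXiv:0904.4216.

\bibitem[Cor2]{Cor2} Y. Cornulier. \emph{On the Cantor-Bendixson rank of metabelian groups}. Ann. Inst. Fourier 61 (2011), 593--618. arXiv:0904.4230.

\bibitem[Eis]{Eis} D. Eisenbud. \emph{Commutative algebra with a view toward algebraic geometry}. Graduate Texts in Math. 150, Springer, 1995.

\bibitem[Gull]{Gull} T. H. Gulliksen. \emph{A theory of length for Noetherian modules}. J. Pure Appl. Algebra 3 (1973), 159--170.

\bibitem[Mat]{Mat} H. Matsumura. \emph{Commutative ring theory}. Cambridge Studies in Advanced Math. 8, Cambridge Univ. Press, 1986.

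\bibitem[Sch]{Sch} H. Schoutens. \emph{The theory of ordinal length}. arXiv:1309.6694 (2013).

\end{thebibliography}

\end{document}
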